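\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cg}{\mathcal{C}^{0,\gamma}}

\title{The constraint equations with a scalar field and volumetric drift: an existence proof by barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of V\^alcu's existence theorem for the conformal constraint system with volumetric drift and a focusing scalar field. The proof uses only linear elliptic theory and Schauder's fixed point theorem, keeps the smallness threshold uniform in the coefficients, and works in every dimension $n\geq 3$.
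\end{abstract}

\section{Introduction}
In general relativity, a spacetime carrying a scalar field with potential $V$ is described at a given instant by a Riemannian manifold $(M,\hat g)$ of dimension $n$, a second fundamental form $\hat K$, the field $\hat\psi$ and its time derivative $\hat\pi$. These quantities are tied together by the \emph{constraint equations}
\[
R(\hat g)+(\operatorname{tr}_{\hat g}\hat K)^2-|\hat K|^2_{\hat g}=\hat\pi^2+|d\hat\psi|^2_{\hat g}+2V(\hat\psi),
\qquad
\dv_{\hat g}\hat K-d\operatorname{tr}_{\hat g}\hat K=\hat\pi\,d\hat\psi .
\]
Conversely, solutions of the constraints evolve into spacetimes, by the work of Choquet-Bruhat \cite{Cho} and of Choquet-Bruhat and Geroch \cite{ChoGer}.

The conformal method, which goes back to Lichnerowicz (see Choquet-Bruhat, Isenberg and Pollack \cite{CIP}), looks for solutions of the form
\[
\hat g=u^{q-2}g,\quad \hat K=u^{-2}\Big(U+\frac{\tilde N}{2}\Lg W\Big)+\frac{\tau}{n}\hat g,\quad \hat\psi=\psi,\quad \hat\pi=u^{-q}\pi .
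\]
Here $q=\frac{2n}{n-2}$, the tensor $U$ is transverse-traceless, $\tilde N$ is a positive function, and $\Lg W_{ij}=W_{i,j}+W_{j,i}-\frac2n(\dv_gW)g_{ij}$. The unknowns are the function $u>0$ and the vector field $W$. In Maxwell's drift method \cite{Max}, the mean curvature is built from a constant $\tau^*$ and a vector field $\tilde V$:
\[
\tau=\tau(u)=\tau^*+\tilde Nu^{-2q}\dv_g(u^q\tilde V).
\]
With $\Delta_g=-\dv_g\nabla$ and $\kappa_n=\frac{n-2}{4(n-1)}$, the constraints become
\begin{equation}\label{drift}
\left\{
\begin{aligned}
\kappa_n^{-1}\Delta_gu+\big(R(g)-|\nabla\psi|^2\big)u&=\Big(2V(\psi)-\tfrac{n-1}{n}\tau(u)^2\Big)u^{q-1}\\
&\quad+\Big(\pi^2+\big|U+\tfrac{\tilde N}{2}\Lg W\big|^2\Big)u^{-q-1},\\
\dv_g\big(\tfrac{\tilde N}{2}\Lg W\big)&=\tfrac{n-1}{n}u^q\nabla\tau(u)+\pi\nabla\psi .
\end{aligned}\right.
\end{equation}
The first equation is quadratic in $\nabla u$, and the second one involves $\nabla^2u$.

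V\^alcu \cite{Val} studied a general system modelled on (\ref{drift}). Let $(M,g)$ be a closed connected manifold of dimension $n\geq3$ without non-trivial conformal Killing fields, and let $0<\gamma<1$. Every constant below may depend on $(M,g)$ and $\gamma$. Given smooth functions $b,c,d,f,h,\rho_1,\rho_2,\rho_3$, a smooth vector field $Y$ and a smooth symmetric $2$-tensor $\Psi$, the system is
\begin{equation}\label{system}
\left\{
\begin{aligned}
\Delta_gu+hu&=fu^{q-1}+\frac{\rho_1+|\Psi+\rho_2\Lg W|^2}{u^{q+1}}-\frac bu\\
&\quad-c\langle\nabla u,Y\rangle\Big(\frac d{u^2}+\frac1{u^{q+2}}\Big)-\frac{\langle\nabla u,Y\rangle^2}{u^{q+3}},\\
e^{-\rho_3}\dv_g(e^{\rho_3}\Lg W)&=\mathcal R(u).
\end{aligned}\right.
\end{equation}
We assume that $\Delta_g+h$ is coercive and that $|\nabla\rho_3|<(2C_1)^{-1}$, where $C_1$ is the constant of the linear estimate (\ref{lame}) with $N=1$. The operator $\mathcal R$ is a continuous map from the positive functions of $\mathcal C^2(M)$ to the continuous vector fields, and
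\begin{equation}\label{CR}
\|\mathcal R(u)\|_\infty\leq C_{\mathcal R}\Big(1+\frac{\|u\|^2_{\mathcal C^2}}{(\inf_Mu)^2}\Big).
\end{equation}
A solution is a pair $(u,W)$ with $0<u\in\mathcal C^{2,\gamma}$ and with $W$ in the Sobolev space $H^{2,p}$ for all $p<\infty$. Finally, $0<\theta\leq T$ are numbers such that
\begin{equation}\label{thetaT}
f,\rho_1\geq\theta,\qquad \|f\|_{\Cg},\ \|\rho_1\|_{\Cg},\ \|c\|_{\Cg},\ \|d\|_{\Cg},\ \|h\|_{\Cg}\leq T .
\end{equation}
Our purpose is to give a short proof of the following result.

\begin{theo}\label{main}
There are constants $C(n,h)>0$ and $\delta=\delta(\theta,T)>0$ with the following property. If
\begin{equation}\label{L1}
\|\rho_1\|_{L^1}\leq C(n,h)\big(\max_Mf\big)^{1-n}
\end{equation}
and
\begin{equation}\label{small}
\|b\|_{\Cg}+\|Y\|_{\Cg}+\|\Psi\|_{\Cg}+\|\rho_2\|_{\Cg}+C_{\mathcal R}\leq\delta,
\end{equation}
then (\ref{system}) has a solution $(u,W)$ with $\theta/T\leq u^{q+2}\leq T/\theta$. This solution is smooth if $\mathcal R$ maps positive $\mathcal C^{k+2,\gamma}$ functions into $\mathcal C^{k,\gamma}$ for all $k\geq 0$, as a smooth differential operator of order two does.
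\end{theo}

For $n\in\{3,4,5\}$, with $T$ also bounding $\|f\|_{\mathcal C^{1,\gamma}}$ and without the explicit bounds on $u$, this is \cite[Theorem 1.1]{Val}. V\^alcu states her result in a second form \cite[Theorem 4.1]{Val}, where (\ref{L1}) is replaced by the existence of a supersolution. We prove that form as well, in Theorem \ref{second}.

\begin{rem}\label{reading}
In \cite{Val}, the vector operator is printed as $\dv_g(\rho_3\Lg W)$. The estimate used in the proof there, and the choice $\rho_3=\ln\tilde N$ made there, correspond to the operator in (\ref{system}). Both theorems also hold for the printed operator, provided $\rho_3$ does not vanish and $\delta$ is allowed to depend on $\min_M|\rho_3|$. The continuity and regularity of $\mathcal R$ are used tacitly in \cite{Val}. The Annex treats the printed operator, and shows that existence can fail without the proviso on $\rho_3$ or without the continuity of $\mathcal R$.
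\end{rem}

The same argument yields a counterpart of \cite[Corollary 1.1]{Val} for the physical system.

\begin{cor}\label{physical}
Let $(M,g)$ be as above, let the data in (\ref{drift}) be smooth, and set
\[
h=\kappa_n\big(R(g)-|\nabla\psi|^2\big),\quad f=\kappa_n\big(2V(\psi)-\tfrac{n-1}n(\tau^*)^2\big),\quad \rho_1=\kappa_n\pi^2 .
\]
Suppose that $\Delta_g+h$ is coercive and that $f,h,\rho_1$ satisfy (\ref{thetaT}) and (\ref{L1}). There is $\delta=\delta(\theta,T,\tau^*,\tilde N)>0$ such that (\ref{drift}) has a smooth solution whenever $\|U\|_{\Cg}+\|\tilde V\|_{\mathcal C^2}+\|\pi\nabla\psi\|_\infty\leq\delta$.
\end{cor}

Let us compare this with earlier work. In the focusing case, the uncoupled scalar equation was solved under a condition of the form (\ref{L1}) by Hebey, Pacard and Pollack \cite{HPP}, using the mountain pass lemma. The coupled system without drift was solved by Premoselli \cite{Pre} and by Gicquaud and Nguyen \cite{GN}. Holst, Maxwell and Mazzeo \cite{HMM} treated the drift system in the non-focusing case.

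The only proof of Theorem \ref{main} that we know of is the original one. Like \cite{Pre}, it applies Schauder's theorem to a map which solves the full nonlinear scalar equation. Defining that map requires \cite{HPP} and a theory of minimal solutions in the presence of gradient terms. Its continuity requires their strict stability. Bounding it in terms of $\theta$ and $T$ requires a blow-up analysis in the manner of Druet and Hebey \cite{DH}, which restricts the dimension.

Our map inverts only linear operators, and treats the gradient terms and the coupling as a small source. It then suffices to have one strict supersolution of the uncoupled equation whose height and margin are controlled by $\theta$ and $T$; no bound on its derivatives is needed. We obtain it by observing that, in the variable $u^{q+2}$, the critical and singular terms reduce to a \emph{subcritical} power and a fixed source. None of the existence results just mentioned is used. On the other hand, we do not recover V\^alcu's a priori bound on \emph{all} solutions of the scalar equation \cite[Theorem 3.1]{Val} (see also \cite{Val2}). That bound is of independent interest, and it fails in high dimensions \cite{PW}.

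The individual devices we use are known. The shifted linear map is that of the sub- and supersolution method \cite{Sat}; Holst, Nagy and Tsogtgerel \cite{HNT} combined it with barriers and Schauder's theorem for the classical conformal system. Solving a superlinear equation with a small $L^1$ source by iteration is classical, see Baras and Pierre \cite{BP}. So is taking geometric means of supersolutions, see for instance \cite{DFP}. Integral bounds on $u^{q+2}$ by the source are familiar in the vacuum case, see Coudray and Gicquaud \cite{CG}. The concave truncation in the proof of Theorem \ref{second} is adapted from Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}.

\medskip
\noindent\textbf{Outline of the paper.} In Section 2 we construct the supersolution. In Section 3 we show that, below such a supersolution, the scalar equation can be solved with any small perturbation. Section 4 deduces Theorem \ref{main}, and then turns to its second form and to Corollary \ref{physical}. The Annex justifies Remark \ref{reading}.

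\section{Existence of a bounded supersolution of the scalar equation}
We write $\|\cdot\|_p$ for the $L^p$ norm, $|M|$ for the volume of $M$, and
\[
A=\Delta_g+h,\qquad F(x,t)=f(x)t^{q-1}+\rho_1(x)t^{-q-1},\qquad F(u)=F(\cdot,u(\cdot)).
\]
Considering $t\geq1$ and $t\leq1$ separately, we see that
\begin{equation}\label{Flow}
F(x,t)\geq\theta t^j\quad\text{for all } t>0 \text{ and } -q-1\leq j\leq q-1 .
\end{equation}

\begin{lemma}\label{super}
There is $C(n,h)>0$ such that, if (\ref{L1}) holds, then some smooth function $v>0$ satisfies
\[
Av\geq F(v)+\theta\quad\text{and}\quad v^{q+2}\leq T/\theta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{super}]
Since $A$ is coercive, it is invertible, and $A^{-1}$ preserves order and strict positivity. Let $r=\frac n{n-1}$. There is $B=B(h)>0$ such that
\begin{equation}\label{B}
\|A^{-1}\xi\|_\infty\leq B\|\xi\|_n,\qquad \|A^{-1}\xi\|_r\leq B\|\xi\|_1 .
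\end{equation}
The first estimate follows from $H^{2,n}\subset L^\infty$. The second is its dual, as $A^{-1}$ is symmetric. Let $\chi$ be the positive multiple of $A^{-1}1$ with $\max_M\chi=1$, and set
\[
\mu=2(q+2)\big(\min_M\chi\big)^{-q-1},\qquad D=\mu B,\qquad C(n,h)=(2D)^{-n}.
\]

\medskip\noindent\textbf{Step 1:} \emph{The equation $A\varphi=\mu(f\varphi^r+\rho_1)$ has a smooth solution with $0<\varphi\leq T/\theta$.}

Define $\varphi_0=0$ and $\varphi_{k+1}=\mu A^{-1}(f\varphi_k^r+\rho_1)$. This sequence is non-decreasing. With $\ell=2D\|\rho_1\|_1$, assumption (\ref{L1}) reads
\[
D\|f\|_\infty\,\ell^{\,r-1}\leq\tfrac12 .
\]
If $\|\varphi_k\|_r\leq\ell$, then (\ref{B}) gives $\|\varphi_{k+1}\|_r\leq D\|f\|_\infty\ell^{\,r}+D\|\rho_1\|_1\leq\ell$. Hence $\|\varphi_k\|_r\leq\ell$ for all $k$. Because $rn=r+n$, it follows that $\|\varphi_k^r\|_n\leq\ell^{\,r-1}\|\varphi_k\|_\infty$, and (\ref{B}) now gives
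\[
\|\varphi_{k+1}\|_\infty\leq\tfrac12\|\varphi_k\|_\infty+DT|M|^{1/n}.
\]
Thus $\varphi_k\leq2DT|M|^{1/n}$ for all $k$. This is at most $T/\theta$, since (\ref{L1}) implies
\[
\theta^n|M|\leq\|f\|_\infty^{n-1}\|\rho_1\|_1\leq(2D)^{-n}.
\]
By dominated convergence and (\ref{B}), the limit $\varphi$ of the sequence solves the equation. It is bounded and satisfies $\varphi\geq\varphi_1>0$, so it is smooth by elliptic regularity.

\medskip\noindent\textbf{Step 2:} \emph{The function $v=\varphi^s\chi^{1-s}$, where $s=\frac1{q+2}$, has the required properties.}

We have $(\min_M\chi)^{q+1}\varphi\leq v^{q+2}\leq\varphi\leq T/\theta$. Applying the identity $\frac{\Delta_gw}{w}=\Delta_g\ln w-|\nabla\ln w|^2$ to $v$, $\varphi$ and $\chi$, we find
\[
\frac{Av}v=s\frac{A\varphi}\varphi+(1-s)\frac{A\chi}\chi+s(1-s)\Big|\nabla\ln\frac\varphi\chi\Big|^2\geq s\frac{A\varphi}\varphi .
\]
Since $(q+2)(r-1)=q-2$, this gives
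\[
\frac{Av}v\geq\frac2{(\min_M\chi)^{q+1}}\Big(f\varphi^{r-1}+\frac{\rho_1}\varphi\Big)\geq2\Big(fv^{q-2}+\frac{\rho_1}{v^{q+2}}\Big).
\]
Therefore $Av\geq2F(v)\geq F(v)+\theta$, by (\ref{Flow}) with $j=0$.
\end{proof}

\section{Existence of solutions of the perturbed scalar equation}
For $S\geq1$, we let
\[
m=(\theta/T)^{\frac1{q+2}}\leq 1,\qquad \mathcal B_S=\{u\in\mathcal C^2(M):\ u\geq m,\ \|u\|_{\mathcal C^2}\leq S\}.
\]

\begin{prop}\label{perturb}
Let $\sigma,\Lambda>0$. There are $S\geq1$ and $\varepsilon>0$, depending only on $\theta,T,\sigma,\Lambda$, with the following property. Suppose that $v\in\mathcal C^2(M)$ satisfies
\begin{equation}\label{barrier}
Av\geq F(v)+\sigma,\qquad 0<v\leq\Lambda .
\end{equation}
Let $P:\mathcal B_S\to\Cg(M)$ be continuous, with $\|P(u)\|_{\Cg}\leq\varepsilon$ on $\mathcal B_S$. Then the equation
\begin{equation}\label{perturbed}
Au=F(u)+P(u)
\end{equation}
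has a solution $u\in\mathcal B_S\cap\mathcal C^{2,\gamma}(M)$ with $m\leq u\leq v$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{perturb}]
Set
\[
\varepsilon=\min(\sigma,\theta m^{q-1}),\qquad K=T+(q+1)Tm^{-q-2},
\]
and $G(x,t)=F(x,t)+(K-h(x))t$. The choice of $K$ makes $G$ non-decreasing in $t\geq m$.

At a minimum point of $v$ we have $\Delta_gv\leq0$, so that $Tv\geq Av\geq\theta v^{-q-1}$ there. Hence $v\geq m$. For any $S\geq 1$, the closed convex subset
\[
\mathcal U=\{u\in\mathcal B_S:\ u\leq v\}
\]
of $\mathcal C^2(M)$ therefore contains the constant $m$. For $u\in\mathcal U$, define
\[
\Phi(u)=(\Delta_g+K)^{-1}\big(G(u)+P(u)\big).
\]
The fixed points of $\Phi$ solve (\ref{perturbed}).

\medskip\noindent\textbf{Step 1:} \emph{We have $m\leq\Phi(u)\leq v$ for all $u\in\mathcal U$.}

Since $\theta m^{-q-1}=Tm\geq hm$, we have $G(m)\geq Km+\theta m^{q-1}$. Together with (\ref{barrier}) and the monotonicity of $G$, this yields
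\[
(\Delta_g+K)m\leq G(m)-\varepsilon\leq G(u)+P(u)\leq G(v)+\varepsilon\leq(\Delta_g+K)v .
\]
The claim follows from the maximum principle.

\medskip\noindent\textbf{Step 2:} \emph{For a suitable $S$, we have $\|\Phi(u)\|_{\mathcal C^{2,\gamma}}\leq S$ for all $u\in\mathcal U$.}

Any $u\in\mathcal U$ satisfies
\[
|u(x)-u(y)|\leq\min\big(\Lambda,\,S\,d_g(x,y)\big)\leq\Lambda^{1-\gamma}S^\gamma d_g(x,y)^\gamma .
\]
On $M\times[m,\Lambda]$, the function $G$ is bounded, $\gamma$-H\"older in $x$ and Lipschitz in $t$, with constants depending only on $\theta,T,\Lambda$. Since $\varepsilon\leq\theta$, the Schauder estimate for $\Delta_g+K$ gives
\[
\|\Phi(u)\|_{\mathcal C^{2,\gamma}}\leq C(1+S^\gamma),\qquad C=C(\theta,T,\Lambda).
\]
As $\gamma<1$, we can fix $S\geq1$ such that $C(1+S^\gamma)\leq S$.

\medskip
By the two steps, $\Phi$ maps $\mathcal U$ into itself, and $\Phi(\mathcal U)$ is relatively compact in $\mathcal C^2(M)$. Moreover, $\Phi$ is continuous, because $u\mapsto G(u)+P(u)$ is continuous from $\mathcal U$ to $\Cg(M)$. Schauder's theorem \cite[Corollary 11.2]{GT} provides a fixed point.
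\end{proof}

\section{Existence of solutions to the coupled system}
\subsection{Proof of the main theorem}
We recall the standard linear theory of the vector equation (see \cite{IM}). For a smooth function $N>0$, the operator $W\mapsto\dv_g(N\Lg W)$ is elliptic and formally self-adjoint. An integration by parts shows that its kernel consists of conformal Killing fields, hence is trivial. It is thus an isomorphism from $H^{2,p}$ to $L^p$ for $1<p<\infty$. Taking $p$ large, we get a constant $C_N$ such that
\begin{equation}\label{lame}
\|\Lg W\|_{\Cg}\leq C_N\|\dv_g(N\Lg W)\|_\infty .
\end{equation}
In particular, for each continuous vector field $X$, the equation $e^{-\rho_3}\dv_g(e^{\rho_3}\Lg W)=X$ has a unique solution. This equation can be written as $\dv_g\Lg W=X-\Lg W(\nabla\rho_3,\cdot)$. So (\ref{lame}) with $N=1$ and the bound $|\nabla\rho_3|<(2C_1)^{-1}$ give, as in \cite{Val},
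\begin{equation}\label{vector}
\|\Lg W\|_{\Cg}\leq2C_1\|X\|_\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{super} provides a function $v$ satisfying (\ref{barrier}) with $\sigma=\theta$ and $\Lambda=1/m$. Let $S$ and $\varepsilon$ be the corresponding constants of Proposition \ref{perturb}. They depend only on $\theta$ and $T$.

For $u\in\mathcal B_S$, let $W(u)$ be the solution of the second equation of (\ref{system}), and put
\[
P(u)=\frac{|\Psi+\rho_2\Lg W(u)|^2}{u^{q+1}}-\frac bu-c\langle\nabla u,Y\rangle\Big(\frac d{u^2}+\frac1{u^{q+2}}\Big)-\frac{\langle\nabla u,Y\rangle^2}{u^{q+3}} .
\]
The map $P:\mathcal B_S\to\Cg(M)$ is continuous, by (\ref{vector}) and the continuity of $\mathcal R$. Suppose that (\ref{small}) holds with $\delta\leq1$. Then (\ref{CR}) and (\ref{vector}) give
\[
\|\Lg W(u)\|_{\Cg}\leq2C_1(1+S^2m^{-2}).
\]
The $\Cg$ norms of $\nabla u$ and of the negative powers of $u$ above are also bounded in terms of $m$ and $S$. Each term of $P(u)$ contains at least one of the factors $b$, $Y$, $\Psi$, $\rho_2$. Hence
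\[
\|P(u)\|_{\Cg}\leq C'\delta,\qquad C'=C'(\theta,T,S).
\]
Choose $\delta=\min(1,\varepsilon/C')$. Proposition \ref{perturb} gives a solution $u$ of (\ref{perturbed}) with $m\leq u\leq\Lambda$, and $(u,W(u))$ solves (\ref{system}).

Suppose finally that $\mathcal R$ has the regularity property in the statement. If $u\in\mathcal C^{k+2,\gamma}$, the second equation gives $W(u)\in\mathcal C^{k+2,\gamma}$, and the first one then gives $u\in\mathcal C^{k+3,\gamma}$. By induction, the solution is smooth.
\end{proof}

\subsection{The case of a given supersolution}
In the second form of V\^alcu's theorem a supersolution is given, but nothing is known about its size, and $\delta$ must not depend on it.

\begin{theo}\label{second}
Suppose that there are smooth positive functions $\tilde a$ and $\tilde u$ with
\[
\Delta_g\tilde u+h\tilde u\geq f\tilde u^{q-1}+\frac{\tilde a}{\tilde u^{q+1}},\qquad \omega:=\inf_M(\tilde a-\rho_1)>0 .
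\]
There is $\delta=\delta(\omega,\theta,T)>0$ such that (\ref{system}) has a solution whenever (\ref{small}) holds. It is smooth under the same condition on $\mathcal R$ as in Theorem \ref{main}.
\end{theo}

\begin{proof}[Proof of Theorem \ref{second}]
It suffices to find $v$ satisfying (\ref{barrier}) with $\sigma$ and $\Lambda$ depending only on $\omega,\theta,T$. The proof of Theorem \ref{main} then applies with this $v$.

\medskip\noindent\textbf{Step 1:} \emph{Scaling.} Let $\lambda=(1+\omega/T)^{1/n}>1$, so that $\tilde a\geq\lambda^n\rho_1$. Since $\frac{q+2}{q-2}=n-1$, the function $w=\lambda^{-1/(q-2)}\tilde u$ satisfies
\[
Aw\geq\lambda fw^{q-1}+\lambda^{1-n}\tilde aw^{-q-1}\geq\lambda F(w).
\]

\noindent\textbf{Step 2:} \emph{Truncation.} Set
\[
\eta=\frac{(\lambda-1)\theta}{2T(1+n\lambda)},\qquad H(t)=t\,(1+\eta t^{q-2})^{-\frac1{q-2}},\qquad v=H(w).
\]
Then $0<v\leq\Lambda:=\eta^{-1/(q-2)}$, and $z=v/w$ satisfies $z^{q-2}=1-\eta v^{q-2}$. The derivative $H'(t)=(H(t)/t)^{q-1}$ is decreasing, so
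\[
\Delta_gv=H'(w)\Delta_gw-H''(w)|\nabla w|^2\geq z^{q-1}\Delta_gw .
\]
Consequently,
\[
Av\geq z^{q-1}Aw+hv(1-z^{q-2})\geq\lambda\big(fv^{q-1}+\rho_1z^{2q}v^{-q-1}\big)+\eta hv^{q-1}.
\]
By Bernoulli's inequality, $z^{2q}=(1-\eta v^{q-2})^n\geq1-n\eta v^{q-2}$. Using (\ref{Flow}) with $j=-3$ and $j=q-1$, we obtain
\[
Av\geq\lambda F(v)-\eta T\big(n\lambda v^{-3}+v^{q-1}\big)\geq\frac{\lambda+1}2F(v).
\]
Since $F(v)\geq\theta$, this proves (\ref{barrier}) with $\sigma=(\lambda-1)\theta/2$.
\end{proof}

\begin{rem}
In \cite{Val}, the constant $C(n,h)$ is obtained by combining this theorem with the existence criterion of \cite{HPP}. That route remains available. Lemma \ref{super} gives a different constant, and makes it unnecessary.
\end{rem}

\subsection{The case of the drift system}
\begin{proof}[Proof of Corollary \ref{physical}]
Take $v$, $S$, $\varepsilon$ as in the proof of Theorem \ref{main}, and let $\delta\leq1$. Below, $C$ depends only on $\theta,T,\tau^*,\tilde N$. For $u\in\mathcal B_S$ we have $\|\tau(u)-\tau^*\|_{\mathcal C^1}\leq C\delta$. By (\ref{lame}), the solution $W(u)$ of the second equation of (\ref{drift}) satisfies $\|\Lg W(u)\|_{\Cg}\leq C\delta$. The first equation is (\ref{perturbed}) with
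\[
P(u)=\kappa_n\big|U+\tfrac{\tilde N}2\Lg W(u)\big|^2u^{-q-1}-\kappa_n\tfrac{n-1}n\big(\tau(u)^2-(\tau^*)^2\big)u^{q-1}.
\]
This map is continuous from $\mathcal B_S$ to $\Cg(M)$, and $\|P(u)\|_{\Cg}\leq C\delta$. Proposition \ref{perturb} applies once $C\delta\leq\varepsilon$. Smoothness follows as before.
\end{proof}

\section{Annex}
We prove the assertions of Remark \ref{reading}. They are not used in the previous sections.

\medskip\noindent\textbf{The operator $\dv_g(\rho_3\Lg W)$.} Suppose that $|\rho_3|\geq\nu>0$ and $|\nabla\rho_3|<(2C_1)^{-1}$. Then $\rho_3$ has constant sign, so $\dv_g(\rho_3\Lg W)=X$ is uniquely solvable. Testing with $W$, and using the inequality $\|W\|_2\leq C\|\Lg W\|_2$, valid in the absence of conformal Killing fields, we get $\nu\|\Lg W\|_2\leq C\|X\|_\infty$. Next, (\ref{lame}) with $N=1$ gives
\[
\nu\|\Lg W\|_{\Cg}\leq C_1\|X\|_\infty+\tfrac12\|\Lg W\|_\infty .
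\]
With the interpolation inequality $\|\cdot\|_\infty\leq\nu\|\cdot\|_{\Cg}+C(\nu)\|\cdot\|_2$, we obtain (\ref{vector}) with $2C_1$ replaced by a constant depending only on $\nu$. Nothing else about the vector operator was used, apart from elliptic regularity. So Theorems \ref{main} and \ref{second} hold for this operator, with $\delta$ depending also on $\nu$.

\medskip\noindent\textbf{Two counterexamples.} Fix $f,h,\rho_1$ as in Theorem \ref{main}, and let $b,c,d,Y,\Psi$ vanish. Let $\rho_2>0$ be a constant and $X\not\equiv0$ a smooth vector field, both arbitrarily small. Let $W_1$ solve $\dv_g\Lg W_1=X$, so that $\Lg W_1\not\equiv0$.

First consider the vector equation $\dv_g(\rho_3\Lg W)=X$ with $\rho_3\equiv\nu$. It has no solution if $\nu=0$. If $\nu>0$, then $W=W_1/\nu$. Put $a=\rho_1+\nu^{-2}\rho_2^2|\Lg W_1|^2$. Dividing the scalar equation by $u$ and integrating, we get
\[
\int_Mh\,dv_g\geq\int_M\big(fu^{q-2}+au^{-q-2}\big)dv_g\geq\int_Mf^{1-\frac1n}a^{\frac1n}\,dv_g ,
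\]
which is false for small $\nu$. For the printed operator, $\delta$ therefore cannot be independent of $\min_M|\rho_3|$.

Now consider (\ref{system}) with $\rho_3$ constant. Set $\mathcal R(u)=X$ if $Au=F(u)$, and $\mathcal R(u)=0$ otherwise. Then (\ref{CR}) holds with $C_{\mathcal R}=\|X\|_\infty$. For a solution $(u,W)$, the scalar equation says that $Au=F(u)$ if and only if $\Lg W\equiv0$. The vector equation says that $Au=F(u)$ if and only if $\Lg W\not\equiv0$. Hence there is no solution, and the bound (\ref{CR}) alone does not suffice.

\end{document}
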